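\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\Res}{\mathrm{Res}_{\mathcal{C}}}
\newcommand{\Meet}{\mathrm{Meet}_{\mathcal{C}}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\CA}{\text{-}\mathrm{CA}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title[Residual properties in the projective hierarchy]{Residual properties of finitely presented groups in the projective hierarchy}
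\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that residual amenability is $\Sigma^1_1$-complete and that residual elementary amenability is $\Sigma^1_2$-complete, both on the space of marked groups and for finite presentations. More generally, we determine the Weihrauch degree of the map $\Res$, which sends a marked group to its greatest residually-$\cC$ quotient, for classes $\cC$ closed under subgroups, quotients and extensions, under mild non-triviality conditions. For Borel classes exactly two degrees occur. This settles a problem of Rauzy, positively for torsion groups and negatively for solvable groups. The main construction turns a computable sequence of closed sets of marked groups into one finitely presented group, which is residually-$\cC$ exactly when each of these sets meets $\cC$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a class $\cC$ of groups. An element of a group $G$ \emph{survives in $\cC$} if it has a non-trivial image in some quotient of $G$ that belongs to $\cC$. The elements that do not survive form a normal subgroup, and the corresponding quotient is denoted by $\Res(G)$. The group $G$ is residually-$\cC$ when this subgroup is trivial.

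Rauzy \cite{Rau26} proposed to measure how non-constructive this definition is by locating $\Res$, seen as a map on the space of marked groups, in the continuous Weihrauch lattice. He asked which properties of $\cC$ this degree reflects. The highest degree that he computes is $\Lim'$, the degree of complete $\Sigma^0_3$-measurable maps, which is reached by the classes of finite, nilpotent and finitely presented groups. He asks for exact classifications above $\Lim'$, and suggests solvable groups and torsion groups as candidates \cite[Problem 11.1]{Rau26}.

A stated motivation of \cite{Rau26} is to understand when the discontinuity of $\Res$ is reflected by algorithmic phenomena, the model being the following.

\begin{thm}[Slobodskoi, \cite{Slo81}]
For $\cC$ the class of finite groups, there is a finitely presented group $\Gamma$ such that $\Res(\Gamma)$ has no recursive presentation.
\end{thm}

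We answer these questions for the following classes.

\begin{defn}
A class $\cC$ of groups is \emph{thick} if:
\begin{itemize}
\item it is closed under subgroups, quotients and extensions;
\item it contains all abelian groups of finite exponent, and at least one infinite finitely generated group;
\item it does not contain the free group of rank two.
\end{itemize}
\end{defn}

The classes of solvable, amenable, elementary amenable and torsion groups are thick. So are the class of groups without non-abelian free subgroups and, by the Novikov--Adian theorem, that of groups of finite exponent.

\subsection{The logical point of view}

If $\Gamma=\langle S\mid r_1,\dots,r_n\rangle$ and $\cC$ is thick, then $w=1$ in $\Res(\Gamma)$ if and only if the quasi-identity
\[
r_1=\dots=r_n=1\implies w=1
\]
holds in all groups of $\cC$. The word problem of $\Res(\Gamma)$ is thus a fragment of the universal theory of $\cC$.

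For finite groups one can search for a counterexample, so this theory is $\Pi^0_1$. For amenable groups, the definition quantifies over uncountably many quotients. One could hope to remove this quantifier, as the F\o lner criterion does for the quantifier over means in the definition of amenability. We show that this is impossible: there is no Borel criterion for residual amenability, and no hyperarithmetical one for finitely presented groups.

\subsection{Results}

For a pointclass $\Sigma$, let $\Sigma\CA$ be the problem of answering countably many $\Sigma$ questions in parallel. In particular $\Sigma^0_2\CA\equiv_W\Lim'$. Completeness refers to continuous reductions and boldface pointclasses for sets of marked groups. It refers to many-one reductions and lightface pointclasses for sets of words or of presentations.

\begin{theoremalpha}\label{A}
Let $\cC$ be one of the classes of Table \ref{table}.
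\begin{enumerate}
\item The set of residually-$\cC$ marked groups and the set of finite presentations of residually-$\cC$ groups are complete for the pointclass in column (1).
\item There is a finitely presented group $\Gamma$ such that the word problem of $\Res(\Gamma)$ is complete for the pointclass in column (2). So is the universal theory of $\cC$.
\item The Weihrauch degree of $\Res$ is given by column (3).
\end{enumerate}
\end{theoremalpha}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
$\cC$ & (1) & (2) & (3)\\ \hline
solvable; finite exponent & $\Pi^0_3$ & $\Pi^0_2$ & $\Lim'$\\
amenable; torsion; without free subgroups & $\Sigma^1_1$ & $\Pi^1_1$ & $\Sigma^1_1\CA$\\
elementary amenable & $\Sigma^1_2$ & $\Pi^1_2$ & $\Sigma^1_2\CA$
\end{tabular}
\medskip
\caption{Summary}\label{table}
\end{table}

Thus the expectation of \cite[Problem 11.1]{Rau26} fails for solvable groups. It holds for torsion groups, for which $\Res$ is not even Borel.

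Theorem \ref{A} comes from a description of $\Res$ that is valid for all thick classes. Let $\Meet$ be the following problem: given a sequence $(X_n)$ of closed sets of $k$-marked groups, decide for each $n$ whether $X_n$ contains a group of $\cC$.

\begin{theoremalpha}\label{B}
For every thick class $\cC$, we have $\Res\equiv_W\Meet$.
\end{theoremalpha}

\begin{theoremalpha}\label{C}
Let $\cC$ be a thick class which is analytic (for instance Borel) in the space of marked groups.
\begin{itemize}
\item If $\cC$ is $F_\sigma$, then $\Res\equiv_W\Lim'$, and being residually-$\cC$ is $\Pi^0_3$-complete.
\item Otherwise $\Res\equiv_W\Sigma^1_1\CA$, and being residually-$\cC$ is $\Sigma^1_1$-complete.
\end{itemize}
\end{theoremalpha}

Our main construction shows that all of this complexity already occurs among finitely presented groups. The group that it produces does not depend on $\cC$.

\begin{theoremalpha}\label{D}
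Let $k\ge2$. From a computable sequence $(X_n)$ of closed sets of $k$-marked groups, one can compute a finite presentation of a group $\Gamma$ and a sequence $(w_n)$ of non-trivial elements of $\Gamma$ such that, for every thick class $\cC$:
\begin{enumerate}
\item $w_n$ survives in $\cC$ if and only if $X_n$ meets $\cC$;
\item $\Gamma$ is residually-$\cC$ if and only if every $X_n$ meets $\cC$.
\end{enumerate}
\end{theoremalpha}

For example, if $Q$ is finitely generated with solvable word problem, some finitely presented group is residually-$\cC$ for exactly those thick classes that contain $Q$.

In Section \ref{sec:above} we deduce that some finitely presented residually amenable group has a non-trivial element which dies in every amenable quotient with hyperarithmetical word problem. We also deduce that having a non-trivial torsion quotient is $\Sigma^1_1$-complete for finite presentations.

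\subsection{Earlier work}

The Borel complexity of properties of marked groups was studied by Benli and Kaya \cite{BK19}. Wesolek and Williams \cite{WW17} proved that elementary amenability is coanalytic and not Borel. Amenability itself is only a $G_\delta$ property; see \cite{EGMM26} for its complexity among computable groups. For finite presentations, the classical completeness results are arithmetical: being torsion free is $\Pi^0_2$-complete \cite{Lem97}, and having solvable word problem is $\Sigma^0_3$-complete \cite{BR66}. Undecidability of the universal theories of solvable and of amenable groups follows from Kharlampovich's finitely presented solvable group with unsolvable word problem \cite{Kha81}. For classes of torsion groups, see Osin \cite{Osi09}.

The proof of Theorem \ref{D} uses two known ideas. The simulation of Minsky machines in an abelian normal subgroup comes from \cite{Kha81}. The passage from a ring to a finitely presented group of triangular matrices is in the spirit of Abels \cite{Abe79} and Krsti\'c--McCool \cite{KM99}. What has to be added is control of the residual properties of the whole finitely presented group, for a class $\cC$ that need not contain $\ZZ$. The families of groups in Section \ref{sec:above} come from \cite{Gri84} and from the embedding of Neumann and Neumann \cite{NN59}.

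\subsection*{Notations}

$\FF_k$ is the free group of rank $k$, and $\cG^k$ is the space of $k$-marked groups. $\RC$ is the set of residually-$\cC$ marked groups. $\le_W$ is continuous Weihrauch reduction.

$\KK$ is the field with three elements. Algebras are unital $\KK$-algebras, and unlabelled tensor products are over $\KK$. We write $V^I$ for the functions from $I$ to $V$, and $V^{(I)}$ for those with finite support.

\section{Group theoretical background}

We identify $\cG^k$ with the set of normal subgroups of $\FF_k$, an effectively closed subset of $\{0,1\}^{\FF_k}$. A marked group is named by its word problem.

\subsection{Thick classes}

Let $\cC$ be thick. An element survives in $\cC$ as soon as it has a non-trivial image under some morphism to a group of $\cC$, onto or not. All finite $3$-groups belong to $\cC$. Free groups, and free products of copies of $\ZZ/3$, are residually finite $3$-groups, and so they are residually-$\cC$.

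\begin{lem}\label{lem:two}
Every thick class contains an infinite two-generated group.
\end{lem}

\begin{proof}
Let $G=\langle g_1,\dots,g_n\rangle$ be an infinite group in the class. In $G\wr\ZZ/n$, take the subgroup generated by $(g_1,\dots,g_n)$ and $\ZZ/n$. Its intersection with $G^n$ projects onto $G$.
\end{proof}

\subsection{Elementary amenable groups}\label{sec:EA}

We use two facts. First, the elementary amenable groups form the smallest class which contains the trivial group and is closed under directed unions and under extensions with finite or abelian quotient \cite{Osi02}. Second, elementary amenability is a $\Pi^1_1$ property of marked groups. Indeed, by \cite{WW17} it is equivalent to the absence of an infinite chain of subgroups of a certain kind, and the conditions on the chain are arithmetical.

\subsection{Grigorchuk groups}\label{sec:Gri}

To each $\omega\in\{0,1,2\}^\NN$ which is not eventually constant, Grigorchuk \cite{Gri84} associates a group $G_\omega\in\cG^4$. Its word problem is uniformly computable from $\omega$. It is torsion if and only if each of the three letters appears infinitely often in $\omega$.

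\section{Closed sets and the Weihrauch lattice}

We refer to \cite{BGP21} for Weihrauch reduction, and to \cite{Kec95,Mos09} for descriptive set theory. Recall that $f\le_W g$ means that a name of an input of $f$ can be continuously turned into a name of an input of $g$, in such a way that the value of $f$ can be continuously recovered from the original name and the value of $g$.

A \emph{name} of a closed set $X\subseteq\cG^k$ is a list of basic clopen sets whose union is the complement of $X$. A sequence of closed sets is \emph{computable} if it has a computable sequence of names. By compactness, one can enumerate from a name of $X$ all clopen sets that are disjoint from $X$. Also by compactness, the image of a computable map $\{0,1\}^\NN\to\cG^k$ has a computable name, uniformly and relative to any oracle.

An input of $\Meet$ consists of an integer $k\ge2$ and of names of closed sets $X_n\subseteq\cG^k$, $n\in\NN$. The output is the characteristic function of $\{n\mid X_n\cap\cC\neq\emptyset\}$.

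Let $\Sigma$ be one of $\Sigma^0_2$, $\Sigma^1_1$, $\Sigma^1_2$. Formally, $\Sigma\CA$ is the infinite parallelization of the characteristic function of a $\Sigma$-complete subset of $\{0,1\}^\NN$. We write $\forall\Sigma$ for the pointclass obtained by adding a universal quantifier over $\NN$. It is respectively $\Pi^0_3$, $\Sigma^1_1$, $\Sigma^1_2$.

\begin{defn}\label{def:level}
The class $\cC$ has \emph{level $\Sigma$} if the following hold.
\begin{enumerate}
\item The set of names of closed sets that meet $\cC$ is in $\Sigma$.
\item There is $k\ge2$ such that, for every $S\subseteq\{0,1\}^\NN$ in $\Sigma$, some continuous map sends each $a\in\{0,1\}^\NN$ to a name of a closed set $X_a\subseteq\cG^k$ with
\[
a\in S\iff X_a\cap\cC\neq\emptyset.
\]
\end{enumerate}
It has \emph{effective level $\Sigma$} if, in addition, both conditions hold for the lightface pointclass and computable maps.
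\end{defn}

\section{The module associated to a closed set}\label{sec:module}

Fix $k\ge2$, and put $F=\FF_k*\langle c\rangle$ and $A=\KK[F]$. For an $A$-module $V$ and a normal subgroup $N$ of $F$, let $V_N$ be the largest quotient of $V$ on which $N$ acts trivially.

\begin{defn}
An element of $V$ is \emph{$\cC$-visible} if it is non-zero in $V_N$ for some $N$ with $F/N\in\cC$. The module $V$ is \emph{residually-$\cC$} if all its non-zero elements are $\cC$-visible.
\end{defn}

An element of a direct sum is $\cC$-visible if and only if one of its components is. If $\cC$ is thick, free $A$-modules are residually-$\cC$, because every finite subset of $F$ injects into a finite $3$-group quotient of $F$.

\begin{prop}\label{prop:module}
To a name of a closed set $X\subseteq\cG^k$ one can associate a countable $A$-module $V(X)$ and a non-zero element $w\in V(X)$ with the following properties.
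\begin{enumerate}
\item A presentation of $V(X)$ and its word problem are uniformly computable from the name.
\item If a thick class $\cC$ does not meet $X$, then $w$ is not $\cC$-visible.
\item If a thick class $\cC$ meets $X$, then $V(X)$ is residually-$\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a non-empty finite set $U\subseteq\FF_k\setminus\{1\}$ \emph{forbidden} if no group of $X$ satisfies all the relations in $U$. From the name we compute a list $(U_j)_{j\in\NN}$ of all forbidden sets, padded with copies of the empty set.

For $u\in\FF_k\setminus\{1\}$, put $\hat u=ucu^{-1}c^{-1}$. The module $V=V(X)$ has generators $w$, $z_{j,u}$ and $m_{j,u}$, for $j\in\NN$ and $u\in U_j$. Its relations say that $w$ and the $z_{j,u}$ are fixed by $F$, and that
\begin{align}
\hat u\,m_{j,u}&=m_{j,u}+z_{j,u},\label{eq:m}\\
w&=\sum_{u\in U_j}z_{j,u}\qquad\text{whenever }U_j\neq\emptyset.\label{eq:w}
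\end{align}
Let $Z$ be the vector space with generators $w$, $z_{j,u}$ and relations \eqref{eq:w}. Distinct relations share no generator other than $w$. Hence $w\ne0$ in $Z$, and whether a linear combination vanishes in $Z$ depends only on the relations \eqref{eq:w} for the indices $j$ that it involves.

We use the following observation.
\begin{quote}
$(*)$ Let $N$ be normal in $F$, and let $\ell$ be a linear form on $Z$. Suppose that, whenever $\ell(z_{j,u})\neq0$, the order of $\hat u$ in $F/N$ is infinite or divisible by $3$. Then some $A$-linear map $V\to\KK^{F/N}$ sends each $z\in Z$ to the constant function $\ell(z)$.
\end{quote}
Indeed, under this hypothesis \eqref{eq:m} can be solved for the function $m_{j,u}$ on each orbit of $\hat u$ in $F/N$.

Taking $N=1$, we see that $Z$ embeds in $V$. The quotient is
\[
V/Z=\bigoplus_{j,\;u\in U_j}\KK[F/\langle\hat u\rangle].
\]
To test whether an element of $V$ vanishes, we test its image in $V/Z$. If that image is zero, we use \eqref{eq:m} to rewrite the element in $Z$, and test it there. This proves (1).

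We prove (2). Suppose that $F/N\in\cC$, and put $N_0=N\cap\FF_k$. Then $\FF_k/N_0\in\cC$. So $N_0\neq1$, and no marked quotient of $\FF_k/N_0$ belongs to $X$. By compactness, $N_0$ contains a forbidden set $U_j$. For $u\in U_j$ we have $\hat u\in N$, so $z_{j,u}=0$ in $V_N$ by \eqref{eq:m}. Thus $w=0$ in $V_N$.

We prove (3). The element $\hat u$ is not a proper power in $F$, so it generates its centralizer, and $F/\langle\hat u\rangle$ is identified with its conjugacy class. Finitely many distinct conjugates remain distinct in some finite $3$-group. Hence $V/Z$ is residually-$\cC$, and it remains to consider a non-zero $z\in Z$.

Choose $j_0$ such that $z$ is a combination of $w$ and of the $z_{j,u}$ with $j\le j_0$. Choose a linear form $\ell$ with $\ell(z)\neq0$, and a group $Q\in X\cap\cC$. For each $j>j_0$ with $U_j\neq\emptyset$, some $u_j\in U_j$ is non-trivial in $Q$. For these $j$ we redefine $\ell$ by $\ell(z_{j,u_j})=\ell(w)$, and $\ell(z_{j,u})=0$ for $u\neq u_j$. This respects \eqref{eq:w} and does not change $\ell(z)$.

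Map $F$ to $\ZZ/3\wr Q$, using the marking of $Q$ and sending $c$ to a generator of the lamp at the identity. Each $\hat u_j$ has order $3$ in this group. Map $F$ also to a finite $3$-group in which $\hat u\neq1$ for all $u\in U_j$, $j\le j_0$. Let $N$ be the intersection of the two kernels. Then $F/N\in\cC$, and $(*)$ shows that $z\neq0$ in $V_N$.
\end{proof}

\section{General results on the map $\Res$}

\begin{prop}\label{prop:marked}
Let $\cC$ be thick. To an input $(X_n)$ of $\Meet$ one can continuously associate a marked group $G$ and non-trivial elements $w_n\in G$ such that $w_n$ survives in $\cC$ if and only if $X_n$ meets $\cC$, and $G$ is residually-$\cC$ if and only if every $X_n$ meets $\cC$.
\end{prop}

\begin{proof}
Let $V=A\oplus\bigoplus_nV(X_n)$, and let $(v_i)$ be a list of its generators, computed from the input. Fix an infinite finitely generated group $P\in\cC$ and elements $p_i\in P$ of word length $2^i$. Define $f\in V^P$ by
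\[
f(p_{2i})=v_i,\qquad f(p_{2i+1})=1\in A,\qquad f=0\text{ elsewhere}.
\]
The restricted wreath product $W=\{\pm1\}\wr P$ acts on $V^P$ by sign changes and translations, and this action commutes with that of $F$. Let $M$ be the $(F\times W)$-submodule generated by $f$. Put $G=M\rtimes(F\times W)$, marked by $f$ and by fixed generators of $F$ and $W$.

Changing the sign of $f$ at one point and subtracting $f$ isolates the value of $f$ at this point. It follows that $M=V^{(P)}+A[P]f$. If $\xi=\sum_g a_gg\in A[P]$, then $(\xi f)(gp_{2i+1})=a_g$ for large $i$. So $\xi f$ has finite support only if $\xi=0$. Whether a word is trivial in $G$ therefore depends on finitely many equalities in $V$, and $G$ depends continuously on the input.

Let $w_n\in M$ be supported at the identity, with value the element $w$ of $V(X_n)$. Consider a morphism from $G$ to a group of $\cC$, and let $N$ be the intersection of its kernel with $F$. Then $F/N\in\cC$, and the restriction of the morphism to the copy of $V$ at the identity factors through $V_N$. So $w_n$ does not survive if $X_n$ does not meet $\cC$.

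Conversely, if $F/N\in\cC$, then $G$ maps to $(V_N)^P\rtimes(F/N\times W)$, which is in $\cC$. So every element of $M$ that takes a $\cC$-visible value survives. Elements outside $M$ survive because $F\times W$ is residually-$\cC$. We conclude by Proposition \ref{prop:module}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{prop:marked} gives $\Meet\le_W\Res$. Conversely, let $G\in\cG^k$, where we can assume that $k\ge2$ by adding trivial generators. For $u\in\FF_k$, let $X_u$ be the closed set of marked quotients of $G$ in which $u\neq1$. A name of $X_u$ is computable from any presentation of $G$, and $u\neq1$ in $\Res(G)$ if and only if $X_u$ meets $\cC$.
\end{proof}

\begin{cor}\label{cor:bold}
If $\cC$ is thick and has level $\Sigma$, then $\Res\equiv_W\Sigma\CA$ and $\RC$ is $\forall\Sigma$-complete.
\end{cor}

\begin{proof}
Definition \ref{def:level} gives $\Meet\equiv_W\Sigma\CA$. A group $G$ is in $\RC$ if and only if, for every $u$, either $u=1$ in $G$ or $X_u$ meets $\cC$. This is a $\forall\Sigma$ condition. Hardness follows from Proposition \ref{prop:marked}.
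\end{proof}

\section{Finite presentations}

We prove Theorem \ref{D} by constructing successively a finitely presented module, a finitely presented algebra, and a finitely presented group.

\subsection{Minsky machines and modules}

Let $J=\KK\langle s,t\mid ts=1\rangle$ be Jacobson's algebra, and let $p=1-st$. We recall its standard properties \cite{Jac50}. It acts faithfully on $\KK^{(\NN)}$, with $s$ the forward shift, $t$ the backward shift, and $p$ the projection on the coordinate $0$. The ideal $JpJ$ has basis $(s^ipt^j)_{i,j\ge0}$, and $J/JpJ=\KK[t,t^{-1}]$.

We need two right $J$-modules. The first is $T_0=pJ$. It is faithful and has basis $\delta_n=pt^n$, $n\in\NN$, with
\[
\delta_nt=\delta_{n+1},\qquad \delta_{n+1}s=\delta_n,\qquad\delta_0s=0,\qquad\delta_0p=\delta_0,\qquad\delta_{n+1}p=0.
\]
The second is $T_1=J/JpJ$, with basis $\delta_n=t^n$, $n\in\ZZ$. Its annihilator is $JpJ$. We think of $T_0$ as a counter, and of $T_1$ as a counter whose zero test always fails.

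\begin{prop}\label{prop:machine}
Let $V$ be an $A$-module given by a computable presentation on countably many generators. One can compute an integer $d$, a finite presentation of a module $M$ over $A\otimes J^{\otimes d}$, and an embedding $V\to M$, such that, as an $A$-module, $M$ is the direct sum of this copy of $V$, of other copies of $V$, and of a free module.
\end{prop}

\begin{proof}
We first normalize the presentation. Take one generator $v_a$ for each element $a$ of the free module on the given generators. Impose $v_a+v_b-v_{a+b}=0$ for all $a,b$. Impose $v_{xa}-xv_a=0$ for $x$ in the basis of $F$. Impose $v_a=0$ when $a$ is zero or a relator. This presents $V$.

Let $(\lambda_1,\dots,\lambda_l)$ be the list formed by $1,1,-1$, followed by $x,-x$ for each $x$ in the basis of $F$. Filling unused positions with the generator associated to zero, each relation can be written with these coefficients. After numbering generators and relations, we get
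\begin{equation}\label{eq:normal}
V=\Big\langle v_n,\ n\in\NN\ \Big|\ \sum_{i=1}^l\lambda_iv_{\varphi_i(n)}=0,\ n\in\NN\Big\rangle,
\end{equation}
where the $\varphi_i\colon\NN\to\NN$ are total computable functions and $\lambda_1=1$.

Choose a deterministic Minsky machine \cite{Min67} with $d\ge2$ counters, distinct initial states $q_1,\dots,q_l$ and a halting state $q_0$, which leads from the configuration $(q_i;n,0,\dots,0)$ to $(q_0;\varphi_i(n),0,\dots,0)$. We require that from $q_i$ it starts with a loop, on states reserved for this loop, which transfers the first counter to the second one unit by unit.

Let $B=J^{\otimes d}$, with $s_j,t_j,p_j$ in the $j$-th factor. Let $M_0$ be the left $B$-module with one generator $m_q$ for each state $q$, and one relation for each instruction:
\begin{itemize}
\item $m_q=t_jm_{q'}$, if in state $q$ the machine increments counter $j$ and goes to $q'$;
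\item $m_q=p_jm_{q'}+s_jm_{q''}$, if it goes to $q'$ when counter $j$ is zero, and otherwise decrements this counter and goes to $q''$.
\end{itemize}

Put $T=T_0^{\otimes d}$. The space $T\otimes_BM_0=p_1\cdots p_dM_0$ is the vector space on the configurations of the machine, in which each non-halting configuration is identified with its successor. It has as a basis the classes of configurations, two configurations being equivalent when they have a common descendant.

The same description holds for $T'\otimes_BM_0$, where $T'=T_1\otimes T_0^{\otimes(d-1)}$, except that the first counter now ranges over $\ZZ$ and is never found to be zero. In that case the initial loops never end. Hence the configurations
\begin{equation}\label{eq:configs}
(q_i;n,0,\dots,0),\qquad 0\le i\le l,\quad n\in\ZZ,
\end{equation}
are pairwise inequivalent, and so they are linearly independent in $T'\otimes_BM_0$.

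Let $e=p_2\cdots p_d$ and $C=Be$. The elements of $C$ that annihilate $T'$ form a subspace $C_0$, with basis
\[
\xi_{\mu,n}=s_1^{\mu_1}\cdots s_d^{\mu_d}\,p_1\cdots p_d\,t_1^n,\qquad\mu\in\NN^d,\ n\in\NN.
\]
The computations of the machine give
\begin{equation}\label{eq:compute}
\xi_{\mu,n}\,m_{q_i}=\xi_{\mu,\varphi_i(n)}\,m_{q_0}\qquad(1\le i\le l).
\end{equation}
Choose a linear complement $C_1$ of $C_0$ in $C$. We claim that the map
\begin{equation}\label{eq:inj}
C_0\oplus C_1^{\,l}\to M_0,\qquad(\xi_0,\xi_1,\dots,\xi_l)\mapsto\sum_{i=0}^l\xi_im_{q_i}
\end{equation}
is injective. Suppose that the sum vanishes. For $\tau\in T'$, each $\tau\xi_i$ lies in $T'e$, so $\sum_i\tau\xi_i\otimes m_{q_i}=0$ is a linear relation between the configurations \eqref{eq:configs}. Thus each $\xi_i$ annihilates $T'$, and $\xi_1=\dots=\xi_l=0$. Distinct halting configurations are also independent in $T\otimes_BM_0$, so the same argument shows that $\xi_0$ annihilates $T$. As $T$ is faithful, $\xi_0=0$.

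We define $M$ as the quotient of the $(A\otimes B)$-module $A\otimes M_0$ by the single relation $\sum_{i=1}^l\lambda_i\otimes em_{q_i}=0$. It is finitely presented. As an $A$-module, it is the quotient of the free module $A\otimes M_0$ by the relations
\[
\sum_{i=1}^l\lambda_i\otimes\xi m_{q_i}=0,
\]
for $\xi$ in a basis of $C_0$ or of $C_1$. By \eqref{eq:inj}, we can choose a basis of $M_0$ that contains the elements $\xi_{\mu,n}m_{q_0}$, and the elements $\xi m_{q_i}$ for $i\ge1$ and $\xi$ in the basis of $C_1$.

For $\xi$ in the basis of $C_1$, the relation eliminates the free generator $\xi m_{q_1}$, which has coefficient $1$ and occurs in no other relation. By \eqref{eq:compute}, the remaining relations form, for each $\mu$, a copy of \eqref{eq:normal} on the generators $(\xi_{\mu,n}m_{q_0})_{n\in\NN}$. This is the required decomposition, and we embed $V$ using $\mu=0$.
\end{proof}

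\subsection{Counters in an arbitrary infinite group}

We keep $B$ and $M$ as above. Let $B^+=B\times\KK$, acting on $M$ through $B$, and let
\[
R=\begin{pmatrix}A\otimes B^+&M\\0&\KK\end{pmatrix}.
\]
This algebra is finitely presented. Indeed, with $\varepsilon=\diag(1,0)$, it is obtained from its diagonal subalgebra by adjoining the $m_q$, the relations $\varepsilon m_q=m_q$ and $m_q\varepsilon=0$, and the relations of $M$ as an $(A\otimes B^+)$-module.

Let $\mathcal U$ be the finite set of units formed by $\diag(-1,1)$, the $1+m_q$, and the $\diag(x,1)$ for $x$ in the basis of $F$. Let $r_1,\dots,r_{2d}$ be the elements $s_j,t_j$ of $B$, placed in the upper left corner. Then $R$ is generated by $\mathcal U^{\pm1}$ and the $r_i$.

We now express the $r_i$ in terms of groups of $\cC$. Let $P=\langle a,b\rangle$ be any infinite group. The group $H=\{\pm1\}^P\rtimes P$ acts on $\KK^{(P)}$ by sign changes and left translations. Let $\bar J$ be the algebra of operators that it spans. It contains all diagonal operators, since each element of $\KK$ is a sum of two signs.

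Choose a geodesic ray $(g_n)_{n\in\NN}$ in $P$, so that $|g_ig_j^{-1}|=|i-j|$, and letters $y_n\in\{a,a^{-1},b,b^{-1}\}$ with $g_{n+1}=y_ng_n$. After discarding its first point, the ray is a proper subset of $P$. For each of the four letters $y$, let $\epsilon_y\in H$ change the sign on $\{g_n\mid y_n=y\}$, and put $f_y=(1-\epsilon_y)/2$. The formulas
\begin{equation}\label{eq:iota}
\iota(s)=\sum_yyf_y,\qquad\iota(t)=\sum_yf_yy^{-1},\qquad\iota(1)=\sum_yf_y
\end{equation}
define the two shifts along the ray and the projection onto it. They give a non-unital embedding $\iota\colon J\to\bar J$. Its tensor power extends to a unital embedding of $B^+$ in $\bar B=\bar J^{\otimes d}$.

\begin{lem}\label{lem:pure}
For every left $B$-module $L$, the natural map $L\to\bar B\otimes_{B^+}L$ is injective.
\end{lem}

\begin{proof}
Since the ray is geodesic, $\iota(1)\bar J\iota(1)$ is the algebra of $\NN\times\NN$ matrices with finitely many non-zero diagonals. Let $\bar D=\KK^\NN$ be its diagonal subalgebra, and let $D=\bar D\cap J$, which consists of the eventually constant sequences. Then
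\[
J=\bigoplus_{n>0}Ds^n\oplus\bigoplus_{n\ge0}Dt^n,\qquad
\iota(1)\bar J\iota(1)=\bigoplus_{n>0}\bar Ds^n\oplus\bigoplus_{n\ge0}\bar Dt^n.
\]
As left $D$-modules, $Dt^n\cong D$ and $Ds^n\cong Ds^nt^n$, where $s^nt^n$ is an idempotent of $D$. The same holds over $\bar D$. So multiplication identifies $\bar D\otimes_DJ$ with $\iota(1)\bar J\iota(1)$.

It follows that the subspace $\iota(1)^{\otimes d}(\bar B\otimes_{B^+}L)$, which contains the image of $L$, is $\bar D^{\otimes d}\otimes_{D^{\otimes d}}L$. The commutative ring $D^{\otimes d}$ satisfies $x^3=x$, so it is von Neumann regular and all its modules are flat. Flatness of $\bar D^{\otimes d}/D^{\otimes d}$ gives the result.
\end{proof}

Let $E_0$ be the free group on $d$ copies of the six symbols $a,b,\epsilon_y$. By \eqref{eq:iota}, there are explicit elements $\pi_1,\dots,\pi_{2d}$ of the augmentation ideal of $\KK[E_0]$ whose values under $E_0\to H^d\to\bar B^\times$ are the images of $r_1,\dots,r_{2d}$. \emph{These elements depend neither on $P$ nor on the ray.}

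\begin{defn}
A \emph{$\cC$-model} is an algebra $\bar R$ with morphisms $\phi\colon R\to\bar R$ and $\psi\colon\KK[E_0]\to\bar R$ such that $\phi(r_i)=\psi(\pi_i)$ for all $i$, and such that $\phi(\mathcal U)$ and $\psi(E_0)$ generate a group in $\cC$.
\end{defn}

For $\cC$ thick, a finite product of $\cC$-models is a $\cC$-model.

\begin{lem}\label{lem:model}
Let $\cC$ be thick. Every $\cC$-visible element of $M$, and every element of $R\setminus M$, is non-zero in some $\cC$-model.
\end{lem}

\begin{proof}
Take $P\in\cC$, by Lemma \ref{lem:two}. Then $H\in\cC$. For $F/N\in\cC$, put $\bar M=\bar B\otimes_{B^+}M_N$ and
\[
\bar R=\begin{pmatrix}\KK[F/N]\otimes\bar B&\bar M\\0&\KK\end{pmatrix}.
\]
Let $\phi$ be the natural map, and let $\psi$ send an element of $E_0$ with value $h\in\bar B$ to $\diag(h,1)$. We have $\phi(r_i)=\psi(\pi_i)$ because $\pi_i$ has augmentation zero. The group generated by $\phi(\mathcal U)$ and $\psi(E_0)$ lies in the image of $\bar M\rtimes(\{\pm1\}\times F/N\times H^d)$, which belongs to $\cC$. So this is a $\cC$-model.

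By Lemma \ref{lem:pure}, $M_N$ embeds in $\bar R$, which gives the first statement. The second holds because $B^+$ embeds in $\bar B$ and the free $A$-module $A\otimes B^+$ is residually-$\cC$.
\end{proof}

\subsection{An algebra generated by units}

Imposing the relations $r_i=\pi_i$ would give an algebra whose residual properties we do not control. We will instead let them hold modulo nilpotent ideals.

Let $R'$ be the algebra of $2\times2$ matrices over the free product $R*\KK[E_0]$. It is finitely presented, and it contains $R$ as the matrices $\diag(r,r)$. Consider the following units of $R'$: the elements of $\mathcal U$ and the generators of $E_0$, embedded diagonally, and
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&r_i-\pi_i\\0&1\end{pmatrix}\quad(1\le i\le 2d).
\]
The first two matrices generate the algebra of $2\times2$ matrices over $\KK$. Hence these units and their inverses generate $R'$. Let $E$ be the free group on these units; it contains $F$ as a free factor. Then $R'=\KK[E]/\mathfrak a$, and a finite generating set of the ideal $\mathfrak a$ can be computed by Tietze transformations.

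Call an algebra morphism $\theta$ defined on $R'$ \emph{$\cC$-good} if the group $\theta(E)$ is in $\cC$.

\begin{lem}\label{lem:good}
Let $\cC$ be thick.
\begin{enumerate}
\item An element of $R$ which is non-zero in a $\cC$-model is non-zero under some $\cC$-good morphism.
\item If every non-zero element of $R$ is non-zero in a $\cC$-model, then every non-zero element of $R'$ is non-zero under some $\cC$-good morphism.
\end{enumerate}
\end{lem}

\begin{proof}
Given a $\cC$-model, apply $\phi*\psi$ to the matrix entries. The unipotent generators of $E$ displayed above are sent to $1$. So the image of $E$ is generated by a group of $\cC$ and by a dihedral group of order $8$ that commutes with it. This proves (1).

For (2), let $\xi\in R*\KK[E_0]$ be a non-zero entry of the given matrix. By the normal form in free products of algebras, a non-zero element remains non-zero under a free product of two morphisms, provided that these are injective on suitable finite dimensional subspaces. Such subspaces are finite. Taking a product of models, we thus find a $\cC$-model such that $\xi$ is non-zero in $\bar R*\KK[E_0]$.

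Apply the automorphism of $\bar R*\KK[E_0]$ that fixes $\bar R$ and sends each generator $x$ of $E_0$ to $\psi(x)x$. Let $\Delta$ be the augmentation ideal of $\KK[E_0]$. We have $\bigcap_n\Delta^n=0$, as $E_0$ is residually a finite $3$-group. So, for large $n$, the resulting element is non-zero in
\[
S=\bar R*(\KK[E_0]/\Delta^n).
\]
The algebra $\KK[E_0]/\Delta^n$ is the free algebra on the elements $x-1$, truncated in degree $n$. Hence $S$ is graded by the degree in these elements, with $S_0=\bar R$. Our element remains non-zero in $S/S_{>m}$ for large $m$.

Let $\theta$ be the resulting morphism from $R'$ to the $2\times2$ matrices over $S/S_{>m}$. The matrices with entries of positive degree form a nilpotent ideal $I$. Modulo $I$, the morphism $\theta$ is the one used for (1). The group $1+I$ has a finite series with abelian factors of exponent $3$. Hence $\theta(E)\in\cC$.
\end{proof}

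\subsection{Triangular matrices}

\begin{lem}\label{lem:group}
One can compute a finite presentation of a group $\Gamma$ which contains $E$ and a normal subgroup $Z\cong(R',+)$, on which $E$ acts by left multiplication, such that for every thick class $\cC$:
\begin{enumerate}
\item every element of $\Gamma\setminus Z$ survives in $\cC$;
\item every element of $Z$ which is non-zero under a $\cC$-good morphism survives in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be the group with generators $x_{ij}(g)$, for $1\le i<j\le3$ and $g\in E$, and the following relations, for all $g,h\in E$:
\begin{gather*}
x_{ij}(g)^3=1,\qquad[x_{12}(g),x_{23}(h)]=x_{13}(gh),\\
[x_{13}(g),x_{12}(h)]=[x_{13}(g),x_{23}(h)]=1,\qquad\prod_\nu x_{13}(gg_\nu h)^{n_\nu}=1.
\end{gather*}
In the last relation, $\sum_\nu n_\nu g_\nu$ ranges over the finitely many generators of $\mathfrak a$. The group $E^3$ acts on $\Lambda$ by
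\[
(h_1,h_2,h_3)\cdot x_{ij}(g)=x_{ij}(h_igh_j^{-1}).
\]
Put $\Gamma=\Lambda\rtimes E^3$, and identify $E$ with the first factor.

There are three orbits of generators, with stabilizers isomorphic to $E^2$. For $(i,j)\neq(i',j')$, the group $E^3$ is transitive on the pairs $(x_{ij}(g),x_{i'j'}(h))$. So there are finitely many orbits of relations. We get a finite presentation of $\Gamma$ from one of $E^3$ by adding the three generators $x_{ij}(1)$, their commutation with generators of their stabilizers, and one relation from each orbit.

Let $Z$ be generated by the $x_{13}(g)$. Since $\Lambda$ is generated by the $x_{12}(g)$ and $x_{23}(g)$, the subgroup $Z$ is central in $\Lambda$. It is therefore a quotient of the additive group of $\KK[E]/\mathfrak a=R'$. There is a morphism $\rho\colon\Gamma\to\mathrm{GL}_3(R')$ which sends $E^3$ to diagonal matrices and the $x_{ij}(g)$ to elementary matrices. It shows that $Z\cong R'$.

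We have $\Gamma/Z=(Y\times Y)\rtimes E^3$, where $Y$ is a free product of copies of $\ZZ/3$ indexed by $E$. A non-trivial element of this group stays non-trivial when $E$ is replaced, as a group and as an index set, by a suitable finite $3$-group quotient. The new $Y$ is finitely generated and residually a finite $3$-group, so its characteristic subgroups of $3$-power index intersect trivially. Thus $\Gamma/Z$ is residually a finite $3$-group, which proves (1).

If $\theta$ is $\cC$-good, the image of $\Gamma$ under $\theta\circ\rho$ has a normal subgroup of unitriangular matrices, with quotient $\theta(E)^3$. This image is in $\cC$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Apply Proposition \ref{prop:machine} to $V=\bigoplus_nV(X_n)$, and construct $R$, $R'$ and $\Gamma$. We have computable, $F$-equivariant embeddings
\[
V\subseteq M\subseteq R\subseteq R'\cong Z.
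\]
Let $w_n$ be the image of the element $w$ of $V(X_n)$. It is non-trivial.

Consider a morphism from $\Gamma$ to a group of $\cC$, and let $N$ be the intersection of its kernel with $F$. Then $F/N\in\cC$, and the restriction of the morphism to $V$ factors through $V_N$. So if $X_n$ does not meet $\cC$, then $w_n$ does not survive, and $\Gamma$ is not residually-$\cC$.

If $X_n$ meets $\cC$, then $w_n$ is $\cC$-visible in $V$, and hence in $M$, of which $V$ is a direct summand. It survives by Lemmas \ref{lem:model}, \ref{lem:good}(1) and \ref{lem:group}.

If every $X_n$ meets $\cC$, then $V$ is residually-$\cC$. So is $M$, being a direct sum of copies of $V$ and of $A$. By Lemmas \ref{lem:model}, \ref{lem:good}(2) and \ref{lem:group}, the group $\Gamma$ is residually-$\cC$.
\end{proof}

\begin{cor}\label{cor:light}
Let $\cC$ be thick, with effective level $\Sigma$. The set of finite presentations of residually-$\cC$ groups is $\forall\Sigma$-complete. The universal theory of $\cC$ is complete for the dual pointclass of $\Sigma$, and so is the word problem of $\Res(\Gamma)$ for some finitely presented $\Gamma$.
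\end{cor}

\begin{proof}
The upper bounds are obtained as in Corollary \ref{cor:bold}, noting that a universal sentence holds in $\cC$ if and only if a certain clopen set of marked groups does not meet $\cC$.

Let $S\subseteq\NN^2$ be in $\Sigma$. There is a computable family of closed sets $X_{a,n}\subseteq\cG^k$ that meet $\cC$ exactly when $(a,n)\in S$. Applied for each $a$, Theorem \ref{D}(2) reduces $\{a\mid\forall n,\ (a,n)\in S\}$ to the set of presentations of residually-$\cC$ groups. Applied once to the whole family, with $S$ complete, Theorem \ref{D}(1) reduces the complement of $S$ to the word problem of $\Res(\Gamma)$, and hence to the universal theory of $\cC$.
\end{proof}

\section{Functions equivalent to $\Lim'$}

\begin{prop}\label{prop:Fsigma}
A thick class which is $F_\sigma$ in the space of marked groups has level $\Sigma^0_2$. The classes of solvable groups and of groups of finite exponent have effective level $\Sigma^0_2$.
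\end{prop}

\begin{proof}
Write $\cC\cap\cG^k=\bigcup_mY_m$, with $Y_m$ closed. By compactness, $X\cap Y_m\neq\emptyset$ is a closed condition on the name of $X$. This gives the upper bound. It is effective in the two examples, where $Y_m$ can be defined by a law that is computable from $m$.

For $a\in\{0,1\}^\NN$, let $X_a\subseteq\cG^2$ be the set of groups which, for every $n$ with $a_n=1$, have no non-trivial relation of length at most $n$. A name of $X_a$ is computable from $a$. If $a$ has finitely many ones, $X_a$ contains a finite $3$-group. Otherwise $X_a=\{\FF_2\}$, which does not meet $\cC$. Having finitely many ones is $\Sigma^0_2$-complete.
\end{proof}

Note that this argument shows that Theorem \ref{D} fails for the class of finite groups, where survival of an element of a finitely presented group is a $\Sigma^0_1$ condition. So the requirement that $\cC$ contain an infinite finitely generated group cannot be removed.

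\section{Above $\Lim'$}\label{sec:above}

\subsection{Projections}

Trees are subtrees of $\NN^{<\NN}$, named by their characteristic functions.

\begin{lem}\label{lem:proj}
Let $k\ge2$.
\begin{enumerate}
\item Suppose that $\cC$ is $\Sigma^1_1$ in the space of marked groups. Suppose that there is a continuous map $x\mapsto Q_x$ from $\{0,1\}^\NN$ to $\cG^k$ such that $Q_x\in\cC$ exactly when $x$ has infinitely many ones. Then $\cC$ has level $\Sigma^1_1$.
\item Suppose that $\cC$ is $\Pi^1_1$. Suppose that there is a continuous map $T\mapsto Q_T$ from trees to $\cG^k$ such that $Q_T\in\cC$ exactly when $T$ is well-founded. Then $\cC$ has level $\Sigma^1_2$.
\end{enumerate}
The level is effective if the map is computable and $\cC$ is in the lightface pointclass.
\end{lem}

\begin{proof}
The upper bounds are immediate. Every $\Sigma^1_1$ set $S$ is the projection, along Cantor space, of a $\Pi^0_2$ set. So there is a continuous map $\eta$ such that $a\in S$ if and only if $\eta(a,b)$ has infinitely many ones for some $b\in\{0,1\}^\NN$. Similarly, for $S$ in $\Sigma^1_2$, there is a continuous map $\eta$ such that $a\in S$ if and only if the tree $\eta(a,b)$ is well-founded for some $b\in\{0,1\}^\NN$. For lightface sets, $\eta$ can be taken computable. In both cases, take
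\[
X_a=\{Q_{\eta(a,b)}\mid b\in\{0,1\}^\NN\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first case follows from Proposition \ref{prop:Fsigma} and Corollary \ref{cor:bold}. In the second case, $\cC\cap\cG^k$ is analytic and not $F_\sigma$ for some $k\ge2$. By Hurewicz's theorem \cite[21.18]{Kec95}, there is a Cantor set $Y\subseteq\cG^k$ such that $Y\setminus\cC$ is countable and dense in $Y$. Any two countable dense subsets of Cantor space are related by a homeomorphism. So we can parametrize $Y$ by $\{0,1\}^\NN$ in such a way that $Y\setminus\cC$ corresponds to the sequences with finitely many ones. We conclude by Lemma \ref{lem:proj} and Corollary \ref{cor:bold}.
\end{proof}

\subsection{A Neumann--Neumann embedding}

To obtain effective levels we need computable families of groups. We use a version of the construction of \cite{NN59}.

Let $\mathcal H\subseteq\cG^3$ be the closed set of marked groups whose three generators have infinite order. Given a sequence $(H_i)_{i\in\NN}$ in $\mathcal H$, let $S=\bigoplus_iH_i$, and let $g_0,g_1,\dots$ be the generators of $H_0,H_1,\dots$, listed in order. Consider three elements of $S^{\ZZ^2}\rtimes\mathrm{Sym}(\ZZ^2)$:
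\begin{itemize}
\item the translation $\sigma\colon(x,y)\mapsto(x+1,y)$;
\item the permutation $\nu$ that sends $(0,y)$ to $(0,y+1)$ and fixes the other columns;
\item the function $b$ equal to $g_i$ at $(2^i,y)$ for $y\ge0$, and to $1$ elsewhere.
\end{itemize}
They generate a marked group $\mathrm N((H_i)_i)\in\mathcal H$.

\begin{lem}\label{lem:NN}
Let $G=\mathrm N((H_i)_i)$.
\begin{enumerate}
\item The subgroup $[G,G]$ contains a copy of $S$. Every normal subgroup of $G$ with finite or abelian quotient contains a copy of $[S,S]$.
\item If all the $H_i$ are elementary amenable, so is $G$.
\item Whether a word of length $n$ is trivial in $G$ can be decided, uniformly, by testing finitely many words of length less than $n$ in the groups $H_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $b_i=\sigma^{-2^i}b\sigma^{2^i}$. Then $b_i\nu b_i^{-1}\nu^{-1}$ is supported at $(0,0)$, with value $g_i$. So $[G,G]$ contains the copy $S_0$ of $S$ at the origin. A normal subgroup of finite index contains some $\sigma^m$ with $m>0$. As $S_0$ commutes with its conjugate by $\sigma^m$, this normal subgroup contains $[S_0,S_0]$.

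(2) We have $\langle\sigma,\nu\rangle\cong\ZZ\wr\ZZ$, and the kernel of $G\to\ZZ\wr\ZZ$ is generated by the conjugates of $b$ under this group. Take finitely many such conjugates. On each column far from the origin, all their values lie in a single cyclic group. On each of the finitely many other columns, they are eventually constant in both directions. So they generate a subgroup of the product of an abelian group and a finite power of $S$.

(3) Words in $b$ alone are decided by their exponent sum. For any other word, we first test its image in $\ZZ\wr\ZZ$. If this image is trivial, the word defines a function on $\ZZ^2$, whose values are explicit words of length less than $n$ in the $g_i$. On each column these words are constant for $y\ge n$ and for $y<-n$. They are empty unless $x$ is within distance $n$ of some $2^i$. For such $x$ with $x>10n$, the value is a power of $g_i$ whose exponent depends only on $x-2^i$ and $y$. As $g_i$ has infinite order, one large $i$ suffices to test all these columns. Finitely many values remain, and we test their projections to the $H_i$.
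\end{proof}

\subsection{Residually amenable and residually torsion images}

\begin{prop}\label{prop:amenable}
The classes of amenable groups, of groups without non-abelian free subgroups, and of torsion groups have effective level $\Sigma^1_1$.
\end{prop}

\begin{proof}
The three classes are $\Pi^0_2$, the first one by the F\o lner criterion. We apply Lemma \ref{lem:proj}(1).

For $x\in\{0,1\}^\NN$, let $H_i(x)$ be the free nilpotent group of rank $3$ and class $m+1$, where $m\ge i$ is least such that $x_m=1$. If there is no such $m$, let $H_i(x)=\FF_3$. The word problem of $H_i(x)$ is uniformly computable from $x$, because $\FF_3$ is residually nilpotent. Put $Q_x=\mathrm N((H_i(x))_i)$. By Lemma \ref{lem:NN}, the map $x\mapsto Q_x$ is computable, $Q_x$ is amenable if $x$ has infinitely many ones, and $Q_x$ contains $\FF_3$ otherwise. This handles the first two classes.

For torsion groups, let $\omega(x)$ be obtained from $x$ by replacing each $0$ by $01$ and each $1$ by $012$. We take $Q_x=G_{\omega(x)}$, as in Section \ref{sec:Gri}.
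\end{proof}

\subsection{Residually elementary amenable image}

\begin{prop}\label{prop:EA}
The class of elementary amenable groups has effective level $\Sigma^1_2$.
\end{prop}

\begin{proof}
Given a tree $T$, we construct groups $H_\tau\in\mathcal H$, for $\tau\in\NN^{<\NN}$, such that
\[
H_\tau=\mathrm N((H_{\tau i})_{i\in\NN})\ \text{ if }\tau\in T,\qquad H_\tau=\ZZ^3\ \text{ if }\tau\notin T.
\]
Start with the family in which all groups are $\ZZ^3$, and apply these equations repeatedly. By Lemma \ref{lem:NN}(3) and induction, the relations of length at most $n$ do not change after the $n$-th step. The families therefore converge to a solution, and $Q_T=H_\emptyset$ is computable from $T$.

If $T$ is well-founded, $Q_T$ is elementary amenable, by Lemma \ref{lem:NN}(2) and induction on $T$.

Suppose that $T$ has an infinite branch, and let $L_0=Q_T,L_1,L_2,\dots$ be the groups along it. By Lemma \ref{lem:NN}(1), a normal subgroup of $L_n$ with finite or abelian quotient contains a copy of $[L_{n+1},L_{n+1}]$, and hence of $L_{n+2}$. So the class of groups in which no $L_n$ embeds is closed under extensions with finite or abelian quotient. It contains the trivial group. It is closed under directed unions, since the $L_n$ are finitely generated. By Section \ref{sec:EA} it contains all elementary amenable groups, and so $Q_T$ is not one of them.

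We conclude by Lemma \ref{lem:proj}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Propositions \ref{prop:Fsigma}, \ref{prop:amenable} and \ref{prop:EA} with Corollaries \ref{cor:bold} and \ref{cor:light}.
\end{proof}

\subsection{Quotients of finitely presented groups}

The quotients that witness a residual property of a finitely presented group can be forced to be very complicated. Let $\mathrm{EG}_\alpha$ denote Chou's hierarchy of elementary amenable groups \cite{Cho80}, in which each successor step allows one extension or one directed union.

\begin{cor}
\leavevmode
\begin{enumerate}
\item There is a finitely presented residually amenable group with a non-trivial element that dies in every amenable quotient with hyperarithmetical word problem.
\item For every $\Delta^1_2$ ordinal $\alpha$, for instance $\omega_1^{\mathrm{CK}}$, there is a finitely presented residually elementary amenable group which is not residually-$\mathrm{EG}_\alpha$.
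\end{enumerate}
\end{cor}

\begin{proof}
(1) By Kleene's theorem on restricted quantification \cite[4D.3]{Mos09}, the pointclass $\Pi^1_1$ is closed under existential quantification over hyperarithmetical reals. So the finite presentations in which every non-trivial element survives in a hyperarithmetical amenable quotient form a $\Pi^1_1$ set. This set cannot be $\Sigma^1_1$-complete.

(2) Membership of a countable group in $\mathrm{EG}_\alpha$ is witnessed by a countable tree of subquotients, labelled by decreasing ordinals that are at most $\alpha$. This is a $\Sigma^1_1$ condition in a code for $\alpha$. So the finite presentations of residually-$\mathrm{EG}_\alpha$ groups form a $\Delta^1_2$ set, which cannot be $\Sigma^1_2$-complete.
\end{proof}

Bridson and Wilton \cite{BW15} deduced from Slobodskoi's work that one cannot decide whether a finitely presented group has a non-trivial finite quotient. For torsion quotients we get the following.

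\begin{cor}
The set of finite presentations of groups that have a non-trivial torsion quotient is $\Sigma^1_1$-complete.
\end{cor}

\begin{proof}
This set is $\Sigma^1_1$. Let $\Gamma$, generated by $g_1,\dots,g_m$, be the group of Theorem \ref{A}(2) for torsion groups. For a word $w$, let $\Gamma_w$ be the quotient of $\Gamma*\langle g_0\rangle$ by the relations
\[
g_i=\prod_{j=1}^{100}g_0^{n_{ij}}wg_0^{-n_{ij}},\qquad n_{ij}=10^{100i+j},\quad0\le i\le m.
\]
It is normally generated by $w$. So if $w$ dies in every torsion quotient of $\Gamma$, then $\Gamma_w$ has no non-trivial torsion quotient.

Suppose that $w\neq1$ in a torsion quotient $Q$ of $\Gamma$. Read the relators as cyclically reduced words in $Q*\langle g_0\rangle$. The exponents of $g_0$ in them have pairwise distinct absolute values. So pieces have at most three syllables, and the condition $C'(1/6)$ for free products holds. The quotient $G$ of $Q*\langle g_0\rangle$ by these relators therefore contains $Q$ \cite[V.9]{LS77}. It is hyperbolic relative to the two factors, and hence relative to $Q$ \cite{Osi06a}.

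Let $g\in G$ have infinite order. It is not conjugate into $Q$, so it lies in a maximal virtually cyclic subgroup, which can be added to the peripheral structure \cite{Osi06b}. By the Dehn filling theorem \cite{Osi07}, killing a suitable power of $g$ gives a quotient that still contains $Q$ and is still hyperbolic relative to $Q$. We treat all elements of $G$ in turn. The direct limit is a torsion quotient of $\Gamma_w$ that contains $Q$.
\end{proof}

Theorem \ref{C} says nothing about classes that are not closed under extensions. In particular, we do not decide whether degrees strictly between $\Lim$ and $\Lim'$ occur among those classes, as asked in \cite{Rau26}. We also leave open the amenable analogue of the last corollary.

\begin{problem}
Is the set of finite presentations of groups that have a non-trivial amenable quotient $\Sigma^1_1$-complete?
\end{problem}

\end{document}
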